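\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Un}{\mathrm{U}(1)}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}
\title{The quaternionic/hypercomplex-correspondence\\ for arbitrary circle actions}
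\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every connected quaternionic manifold of dimension $4n$ with a
non-trivial circle action has a connected dense invariant open subset whose
twist is a hypercomplex manifold with a rotating vector field. This removes the
curvature and transversality assumptions from the
quaternionic/hypercomplex-correspondence of Cort\'es and Hasegawa. The omitted
set has Hausdorff dimension at most $4n-1$. A flat torus shows that this bound
is optimal for every $n$.
\end{abstract}

\footnote[0]{{\it 2020 Mathematics Subject Classification}.
Primary 53C26. Secondary 53C28, 32E10.}
\footnote[0]{{\it Keywords and phrases.} quaternionic manifold, hypercomplex
manifold, twist construction, twistor space, Stein neighbourhood.}

\section{Introduction}

The QK/HK-correspondence of Haydys \cite{Hay} turns a quaternionic K\"ahler
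manifold with an isometric circle action into a hyper-K\"ahler manifold of the
same dimension with a rotating vector field. Cort\'es and Hasegawa extended it
to manifolds without a metric. Their Q/H-correspondence
\cite[Theorem 6.4]{CH} applies to a quaternionic manifold $(M,Q)$ with a free
$\Un$-action, generated by $X$, provided that some invariant quaternionic
connection $\nabla$ satisfies two conditions. The first is the identity
$Ric^\nabla(X,\cdot)=Ric^\nabla(IX,I\,\cdot)$ for all complex structures
$I\in Q$. The second is the non-vanishing of a function built from
$Ric^\nabla(X,X)$ and $\nabla X$. The outcome is a hypercomplex manifold $M'$
with a rotating vector field. It is a twist of an open subset of $M$, the
complement of a submanifold of codimension three.

Our main result, Theorem \ref{main} with Corollary \ref{nonfree}, dispenses with
the connection, with both conditions and with the freeness of the action.
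\emph{Every} connected quaternionic manifold $M^{4n}$ with a non-trivial circle
action contains a closed invariant set $E$ of Hausdorff dimension at most
$4n-1$ such that $M\setminus E$ is connected and has a twist $M'$ which is
hypercomplex and carries a rotating vector field. The set $M\setminus E$ can be
chosen to carry the whole fundamental group of $M$, so that it stays connected
in every covering of $M$. Moreover, the correspondence continues analytically,
in a multivalued way, to all free orbits in $E$.

The bound on $E$ cannot be improved. For a translation of the flat torus
$T^{4n}$, every possible set $E$ has positive $(4n-1)$-dimensional measure
(Theorem \ref{optimal}). Two features of \cite{CH} are not retained. The
manifold $M'$ depends on choices, and we obtain it directly as a twist instead
of reducing the Swann bundle. Example \ref{GH} shows, in every dimension, that
the conditions under which that reduction is performed in \cite{CH} may fail on
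every open set.

The local ingredients have several precedents. Twists of quaternionic manifolds
are due to Joyce \cite{J1}, see also Swann \cite{Sw}. Hitchin \cite{H1,H2}
described the QK/HK-correspondence through a divisor in the twistor space and a
connection preserving the corresponding complex structure. For such complex
structures see also \cite{J,AMP,Has}. In dimension four, Calderbank and Pedersen
\cite{CP} identified invariant complex structures with shear-free geodesic
congruences, and showed that every Einstein--Weyl three-space is locally a
quotient of a hypercomplex manifold. Neighbourhoods of maximal fixed point sets
are treated in \cite{BC}, and a construction in the opposite direction is given
in \cite{CH2}. Section \ref{sec:positive} develops the local theory in the form
that we need. The contribution of this paper is the global existence theorem and
its sharpness.

We outline the proof. A hypercomplex twist amounts to an invariant complex
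hypersurface in the twistor space which is a graph over the base and satisfies
an open condition on its tangent planes. Small pieces of such hypersurfaces are
plentiful, but unique continuation prevents us from patching them. We choose
pieces covering $M$ and link them by holomorphic discs. By a theorem of Siu
\cite{Siu}, the resulting configuration lies in a Stein manifold, where we
smooth its nodes. The open condition is convex, and therefore it survives along
a path through each neck. This gives a connected multivalued solution over all
of $M$, from which we cut out a single-valued one.

\section{Preliminaries}

Manifolds are smooth and second countable, and $\Un=\R/2\pi\mathbb Z$. Let
$(M,Q)$ be a quaternionic manifold of dimension $4n$. Thus
$Q\subset\mathrm{End}(TM)$ is locally spanned by \emph{admissible frames}
$(I_1,I_2,I_3)$ satisfying the quaternion relations, and $Q$ is preserved by a
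torsion-free connection. Such connections are called \emph{quaternionic}. For
$n=1$ we always assume that $Q$ is anti-self-dual. We give $Q$ the metric for
which admissible frames are orthonormal. Except in Corollary \ref{nonfree},
$\Un$ acts freely on $M$ and preserves $Q$. We denote the generator by $X$ and
put $B=M/\Un$.

Given one quaternionic connection $\nabla$, the others are the connections
$\nabla+S^\xi$, where $\xi$ is a one-form and
\[
S^\xi_vw=\xi(v)w+\xi(w)v-\sum_\alpha\bigl(\xi(I_\alpha v)I_\alpha w
+\xi(I_\alpha w)I_\alpha v\bigr),
\]
see \cite{AM}. For cyclic permutations $(\alpha,\beta,\gamma)$ of $(1,2,3)$ we
write $\nabla I_\alpha=\omega_\gamma\otimes I_\beta-\omega_\beta\otimes
I_\gamma$. The endomorphism $\nabla X$ normalizes $Q$. Hence there is a unique
section $\sigma=\sigma^\nabla=\sum\sigma_\alpha I_\alpha$ of $Q$ such that
$\nabla X-\frac12\sigma$ commutes with $Q$, and
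\begin{equation}\label{Lie}
L_XI=\nabla_XI-\tfrac12[\sigma,I]\qquad(I\in\Gamma(Q)).
\end{equation}
The tensor $S^\xi$ is symmetric, and $S^\xi_v+\sum\xi(I_\alpha v)I_\alpha$
commutes with $Q$. So passing from $\nabla$ to $\nabla+S^\xi$ has the effect
\begin{equation}\label{change}
\omega_\alpha\mapsto\omega_\alpha-2\,\xi\circ I_\alpha,\qquad
\sigma_\alpha\mapsto\sigma_\alpha-2\,\xi(I_\alpha X).
\end{equation}

The twistor space $\pi:\cZ\to M$ is the unit sphere bundle of $Q$. At a point
$J\in\cZ$, let $J$ act tautologically on the $\nabla$-horizontal space and by
left multiplication on the vertical space $J^\perp\subset Q$. This makes $\cZ$ a
complex manifold of dimension $2n+1$, independently of $\nabla$ \cite{AHS,S}.
The integrability is expressed by the curvature identity
\begin{equation}\label{integrable}
[R_{v,w}-R_{Jv,Jw}+JR_{Jv,w}+JR_{v,Jw},\,J]=0\qquad(J\in\cZ),
\end{equation}
cf.\ \cite[proof of Lemma 3.5]{CH}. We regard $T\cZ$ as a complex vector bundle
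and write $\varpi:\cZ\to B$ for the projection.

We next recall the twist construction \cite{J1,Sw}. Let $U\subset M$ be open and
invariant. \emph{Twist data} on $U$ consist of the following.
\begin{itemize}
\item A principal $\Un$-bundle $P\to U$, with fundamental vector field $Y$, and
a connection form $\omega$ whose curvature $F=d\omega$ is $Q$-hermitian, that
is, $F(J\,\cdot,J\,\cdot)=F$ for all $J\in\cZ$.
\item A lift of the action to $P$ which preserves $Y$ and $\omega$, and whose
generator has the form $\hat X=X^h+aY$ with $a$ nowhere zero. Here $X^h$ is the
horizontal lift.
\end{itemize}
The \emph{twist} is $M'=P/\langle\hat X\rangle$. The bundle $\cH=\ker\omega$ is
the pullback both of $TU$ and of $TM'$. Hence $Q$ induces a subbundle
$Q'\subset\mathrm{End}(TM')$. The field $Y$ projects to a vector field $Z$ on
$M'$.

\begin{definition}\label{def:twist}
We call $M'$ a \emph{hypercomplex twist} of $U$ if $Q'$ is spanned by a
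hypercomplex structure $(I_1',I_2',I_3')$ for which $Z$ is rotating:
\[
L_ZI_1'=0,\qquad L_ZI_2'=cI_3',\qquad L_ZI_3'=-cI_2'
\]
for a constant $c\neq0$.
\end{definition}

The normalization $c=\pm2$ of \cite{CH} is obtained by rescaling $Z$.

\section{Positive complex structures and the twistor space}\label{sec:positive}

\subsection{A criterion for hypercomplex twists}

\begin{definition}
A section $I$ of $\cZ$ over an open set is a \emph{positive complex structure}
if there is a quaternionic connection $\nabla$ with $\nabla I=0$ and
$\sigma^\nabla=aI$ for a function $a>0$.
\end{definition}

By (\ref{change}), the condition $\nabla I=0$ determines $\nabla$. By
(\ref{Lie}), $I$ is invariant under $X$, and therefore so are $\nabla$ and $a$.

\begin{proposition}\label{criterion}
An invariant open set $U\subset M$ has a hypercomplex twist if and only if it
carries a positive complex structure.
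\end{proposition}

\begin{proof}
We first compare connections on the two sides of any twist. Put
\[
A_vw=\frac1{2a}\Bigl(F(v,w)X-\sum_\alpha F(v,I_\alpha w)I_\alpha X\Bigr).
\]
This tensor is invariant and independent of the frame, and $A_v$ commutes with
$Q$. Each $F(v,I_\alpha w)$ is symmetric in $v,w$, so
$A_vw-A_wv=a^{-1}F(v,w)X$. For sections $v,w$ of $\cH$ we have
\[
[v,w]=[v,w]_\cH-F(v,w)Y\equiv[v,w]_\cH+a^{-1}F(v,w)X^h \pmod{\hat X}.
\]
An invariant connection on $U$, or on $M'$, is the same as a covariant
derivative $\cD$ on $\cH$ in the directions of $\cH$ which is invariant under
$\hat X$ and $Y$. The last two formulas show that $\cD$ is torsion-free on $U$
if and only if $\cD+A$ is torsion-free on $M'$. Moreover, $\cD$ and $\cD+A$ have
the same effect on sections of the pullback of $Q$.

Let $I$ be positive, with connection $\nabla$ and function $a$. Let $P$ be the
circle bundle of admissible frames with $I_1=I$. Then $\nabla$ induces a
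connection $\omega$ on $P$ with local form $\omega_1$, and its curvature $R$
acts on $Q$ as $\frac12F\otimes\mathrm{ad}\,I$. Thus (\ref{integrable}) reads
\[
\bigl(F(v,w)-F(Jv,Jw)\bigr)[I,J]+\bigl(F(Jv,w)+F(v,Jw)\bigr)J[I,J]=0.
\]
For $J\neq\pm I$ the elements $[I,J]$ and $J[I,J]$ are independent. By
continuity, $F$ is $Q$-hermitian. The natural lift of the action satisfies
$\omega(\hat X)=a$, since $[\nabla X,I_2]=aI_3$. So we have twist data. The
tautological endomorphisms $\hat I_\alpha$ of $\cH$ are $\hat X$-invariant and
satisfy $L_Y\hat I_1=0$, $L_Y\hat I_2=\hat I_3$, $L_Y\hat I_3=-\hat I_2$. They
are parallel for the derivative $\cD$ induced by $\nabla$. Their projections
$I'_\alpha$ are therefore parallel for the torsion-free connection $\cD+A$ on
$M'$, and so they are integrable.

Conversely, let $M'$ be a hypercomplex twist, and let $\hat I_\alpha$ be the
pullback of $I'_\alpha$ to $\cH$. The flow of $Z$ changes the hypercomplex
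structure by constant rotations, so it preserves the Obata connection $\nabla'$.
Then $\nabla'-A$ defines a torsion-free connection $\nabla$ on $U$. The tensor
$\hat I_1$ descends to an invariant parallel section $I$ of $\cZ$. For a local
section $s$ of $P$, put $I_\alpha=\hat I_\alpha\circ s$. From
$s_*v=v^h+(s^*\omega)(v)Y$ we get
\[
\nabla I_2=c\,s^*\omega\otimes I_3,\qquad
L_XI_2=c\bigl((s^*\omega)(X)-a\bigr)I_3.
\]
So $\nabla$ is quaternionic, and (\ref{Lie}) gives $\sigma^\nabla=caI$. On each
component of $U$, one of $\pm I$ is positive.
\end{proof}

\begin{remark}\label{forms}
The closed two-forms of \cite[Theorem 6.4]{CH} are also present. Let
$\nabla+S^\xi$ be any invariant quaternionic connection for which $\sigma=fI$
with $f$ nowhere zero. For instance, $\xi=0$ will do. On $P$ its connection
forms are $\theta_\alpha=\delta_{1\alpha}\omega-2\,\xi\circ\hat I_\alpha$. They
are $\hat X$-invariant, and $\theta_\alpha(\hat X)=f\delta_{1\alpha}$ by
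(\ref{change}). Hence the forms $d(\theta_\alpha/f)$ descend to closed forms
$\Theta'_\alpha$ on $M'$, with $L_Z\Theta'_1=0$, $L_Z\Theta'_2=\Theta'_3$ and
$L_Z\Theta'_3=-\Theta'_2$.
\end{remark}

\subsection{Positive slices}

The induced action on $\cZ$ is generated by a holomorphic vector field $W$,
which is nowhere vertical. A complex hyperplane in $T_z\cZ$ is called
\emph{positive} if it is the horizontal space of a quaternionic connection for
which $\sigma_{\pi(z)}$ is a positive multiple of $z$. Let $\cP\subset T^*\cZ$
be the set of complex covectors with positive kernel, and let $W^\perp$ be the
annihilator of $W$.

\begin{lemma}\label{convex}
{\rm(1)} The set $\cP$ is an open subset of $W^\perp$. For every non-zero
vertical vector $\nu\in T_z\cZ$, the set $\{\lambda\in\cP_z\mid\lambda(\nu)=1\}$
is non-empty and convex.

{\rm(2)} A complex hypersurface of $\cZ$ with positive tangent spaces is locally
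the graph of a positive complex structure.
\end{lemma}

\begin{proof}
Write $z=I_1$ and $x=\pi(z)$. By (\ref{change}), passing to $\nabla+S^\xi$ adds
$2\xi(I_3v)I_2-2\xi(I_2v)I_3$ to the horizontal lift of $v$. This defines an
injective real-linear map $T_x^*M\to\mathrm{Hom}_\C(T_xM,I_1^\perp)$ between
spaces of the same dimension. Thus every hyperplane transverse to the fibre is
horizontal for exactly one value of $\xi_x$, and $\xi_x$ is an affine coordinate
on $\{\lambda\mid\lambda(\nu)=1\}$. The vertical part of $W_z$ is
$\frac12[\sigma,I_1]$, so $\lambda(W)=0$ means $\sigma_2=\sigma_3=0$. By
(\ref{change}), the map $\xi_x\mapsto\sigma_x$ is affine and surjective.
Therefore the set in (1) is an open half-space in
$\{\lambda(W)=0,\ \lambda(\nu)=1\}$, and it depends continuously on $(z,\nu)$.

In (2), the hypersurface is transverse to the fibres, so it is locally the graph
of a section $I$. Its tangent spaces determine a smooth one-form $\xi$, and
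$\nabla+S^\xi$ is the required connection.
\end{proof}

A \emph{positive slice} is a holomorphic immersion $g:\Sigma\to\cZ$, with
$\dim_\C\Sigma=2n-1$, such that $H_y=dg(T_y\Sigma)+\C W$ is a positive
hyperplane for all $y\in\Sigma$. Let $\Phi_t$, $t\in\C$, be the local
holomorphic flow of $W$. For real $t$ this is the circle action. Let
$\Sigma^\sharp\subset\Sigma\times\R$ be the set of pairs $(y,s)$ such that
$\Phi_{\mathrm{i}s}(g(y))$ is defined and $d\Phi_{\mathrm{i}s}(H_y)$ is
positive. It is an open neighbourhood of $\Sigma\times\{0\}$. We put
\[
g^\sharp:\Sigma^\sharp\to B,\qquad
g^\sharp(y,s)=\varpi\bigl(\Phi_{\mathrm{i}s}(g(y))\bigr).
\]

\begin{lemma}\label{sharp}
The map $g^\sharp$ is a local diffeomorphism. It is covered by an equivariant
local diffeomorphism $\Sigma^\sharp\times\Un\to M$, and the pullback of $Q$ to
$\Sigma^\sharp\times\Un$ has a positive complex structure. In particular, a
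section of $g^\sharp$ over an open subset of $B$ determines a positive complex
structure on its preimage in $M$.
\end{lemma}

\begin{proof}
The map $(y,s,t)\mapsto\Phi_{t+\mathrm{i}s}(g(y))$ is an equivariant immersion
onto a complex hypersurface with positive tangent spaces. Apply Lemma
\ref{convex} (2).
\end{proof}

Let $D\subset\C^{2n-1}$ be the open unit ball and $K$ the closed ball of radius
$1/2$. A \emph{cell} is a positive slice $g:D\to\cZ$ which extends to a
holomorphic embedding of a neighbourhood of $\bar D$, together with a number
$\delta>0$ such that $g^\sharp$ is defined on $D\times(-2\delta,2\delta)$ and
maps it diffeomorphically onto an open set $O\subset B$. Its \emph{core} is
$g^\sharp(K\times[-\delta,\delta])$. Every point of $B$ is interior to the core
of a cell with arbitrarily small $O$. Indeed, choose $z$ over that point and
$\lambda\in\cP_z$, and take a small piece of a complex submanifold tangent to a
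complement of $\C W$ in $\ker\lambda$.

\subsection{Connecting discs}

\begin{lemma}\label{arcs}
Consider a path $[0,1]\to\cZ$ with distinct end points, and hyperplanes $H_0$,
$H_1$ in the tangent spaces at these points. The path can be uniformly
approximated, with fixed end points, by arcs $\phi$ with the following
properties.

{\rm(1)} The arc $\phi$ extends to a holomorphic embedding of a neighbourhood of
$\bar C$, where $C\subset\C$ is a bounded convex open neighbourhood of $[0,1]$.

{\rm(2)} We have $\phi'(0)\notin H_0$ and $\phi'(1)\notin H_1$, and $\phi'$ and
$W$ are linearly independent over $\C$ on $C$.

{\rm(3)} There is a holomorphic section $\lambda$ of $\phi^*\cP$ over $C$ with
$\lambda(\phi')=0$.
\end{lemma}

\begin{proof}
We use an elementary case of convex integration, cf.\ \cite{G}. Let $\cR_z$ be
the union of the sets $H\setminus\C W$ over all positive $H\subset T_z\cZ$. By
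Lemma \ref{convex}, $\cR\subset T\cZ$ is open, and each $\cR_z$ is non-empty,
connected and invariant under non-zero scalars. In particular $\cR_z$ contains a
real basis of $T_z\cZ$ together with its negative. So, in a chart, any two
points close to $z$ are joined by a short broken line with velocities in $\cR$.
The given path is therefore approximated by a piecewise smooth path with
velocities in $\cR$.

At a corner $z$, insert a short piece on which the velocity follows a path in
$\cR_z$ from the incoming to the outgoing value. The resulting small
displacement is absorbed by a $C^1$-small change of the next segment. This gives
a smooth path with velocities in $\cR$. By a further $C^1$-small change with
fixed ends, we make it embedded, real-analytic, and not tangent to $H_0$ or
$H_1$ at the ends. Its complexification satisfies (1) and (2) for thin $C$.

The covectors annihilating $W$ and $\phi'$ form a trivial holomorphic vector
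bundle over $C$. Since $\phi'(t)\in\cR$, this bundle meets $\cP$ over each
$t\in[0,1]$. Lemma \ref{convex} (1) and a partition of unity give a continuous
section over $[0,1]$ with values in $\cP$. Approximate it by a polynomial
section and shrink $C$.
\end{proof}

\section{Joining positive slices}

Fix a countable locally finite graph without loops. For each vertex $i$, fix a
cell, with data $g_i,D_i,K_i,\delta_i,O_i$, and a compact set $\Delta_i$ in the
interior of its core. For each edge $e$, with ends $i$ and $j$, fix a connected
component $G_e$ of $O_i\cap O_j$. A path in $B$ is \emph{of type $e$} if it
consists of a path in $O_i$ followed by a path in $O_j$, the two meeting at a
point of $G_e$. This property is stable under uniformly small perturbations.

\begin{proposition}\label{join}
There is a positive slice $g:\Sigma\to\cZ$ with the following properties.

{\rm(1)} For every $i$, the map $g^\sharp$ has a section $\varsigma_i$ over a
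neighbourhood of $\Delta_i$.

{\rm(2)} For every edge $e$ with ends $i,j$, any point of
$\varsigma_i(\Delta_i)$ is joined to any point of $\varsigma_j(\Delta_j)$ by a
path in $\Sigma^\sharp$ whose image in $B$ is of type $e$.
\end{proposition}

The proof occupies this section. Besides Cartan's Theorems A and B and the
Oka--Weil theorem, it uses two results on Stein spaces. A reduced complex space
is Stein if its normalization is Stein (Narasimhan \cite{N}). A closed Stein
subvariety of a complex space has a Stein open neighbourhood (Siu \cite{Siu}).

\subsection{A Stein manifold containing the cells}

For each edge $e$ with ends $i,j$, choose points $p_{e,i}\in D_i\setminus K_i$
and $p_{e,j}\in D_j\setminus K_j$ with different images in $\cZ$. We take the
points chosen in any one ball to be distinct. The fibres of $\varpi$ are
connected, so $g_i(p_{e,i})$ and $g_j(p_{e,j})$ are joined by a lift of a path
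of type $e$. Apply Lemma \ref{arcs} to this lift and to the positive hyperplanes
of the two slices at its ends. We obtain $\phi_e:C_e\to\cZ$ and $\lambda_e$ such
that $\varpi\circ\phi_e|_{[0,1]}$ is of type $e$.

Let $\cA$ be the reduced complex space obtained from the disjoint union of all
$D_i$ and $C_e$ by identifying $0,1\in C_e$ with $p_{e,i},p_{e,j}$. We call
these points \emph{nodes}. Near a node, the two branches have independent
tangent spaces in $\cZ$, and together with $W$ they span $T\cZ$. Thus there are
coordinates $(w,u,t)\in\C^{2n-1}\times\C\times\C$ on $\cZ$ in which the branches
are the $w$-space and the $u$-axis, and $W$ is transverse to $\{t=0\}$.

\begin{lemma}\label{stein}
The space $\cA$ is a closed subvariety of a Stein manifold $\cT$ of dimension
$2n$, and the maps $g_i$ and $\phi_e$ extend to a holomorphic immersion
$g:\cT\to\cZ$ transverse to $W$.
\end{lemma}

\begin{proof}
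Take thin open neighbourhoods $N_i$ of $g_i(\bar D_i)$ and $N_e$ of
$\phi_e(\bar C_e)$ in $\cZ$. In their disjoint union, glue $N_i$ to $N_e$ along
the component of $N_i\cap N_e$ containing the image of the node $p_{e,i}$. This
image is an isolated point of $g_i(\bar D_i)\cap\phi_e(\bar C_e)$. So the gluing
regions are small, and those in any one $N_i$ or $N_e$ are disjoint. Each gluing
region is closed in $N_i\cap N_e$, so the result is Hausdorff. We have obtained
a complex manifold with a local biholomorphism to $\cZ$, containing $\cA$ as a
locally closed subvariety. We pull $W$ back to it.

The normalization of $\cA$ is a disjoint union of convex domains, so $\cA$ is
Stein. By Siu's theorem, $\cA$ is closed in a Stein open subset $\Omega$ of the
glued manifold. The map $\cI_\cA\to\cO_\cA$, $\tau\mapsto(W\tau)|_\cA$, is
$\cO_\Omega$-linear. It is surjective as a map of sheaves, because $\cA$ lies
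locally in a smooth hypersurface transverse to $W$. By Theorem B there is
$\tau\in\cO(\Omega)$ with $\tau=0$ and $W\tau=1$ on $\cA$. Put
$\cT=\{\tau=0,\ W\tau\neq0\}$. This is a smooth closed hypersurface of the Stein
manifold $\{W\tau\neq0\}$.
\end{proof}

Restriction of covectors identifies $g^*W^\perp$ with $T^*\cT$, and we regard
$\cP$ as an open subset of $T^*\cT$. A smooth hypersurface in $\cT$ is then a
positive slice precisely when its non-zero conormals lie in $\cP$. One such
hypersurface is $\mathbf D=\bigcup D_i$. The smooth curve
$\mathbf C=\bigcup C_e$ meets it transversally, and only at the nodes.

\begin{lemma}\label{function}
There is $k\in\cO(\cT)$ such that $k=0$ and $dk=\lambda_e$ along each $C_e$, and
$k$ has no zero on any $K_i$.
\end{lemma}

\begin{proof}
The union of $K_i$ and the finitely many nodes on $D_i$ is polynomially convex.
By the Oka--Weil theorem, followed by a small correction of finitely many
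$1$-jets, there is a polynomial $k_i$ on $D_i$ which is close to $1$ on $K_i$
and satisfies $k_i=0$ and $dk_i=\lambda_e|_{TD_i}$ at each $p_{e,i}$.

We require $k=k_i$ on $D_i$ as well as the stated conditions along $C_e$. These
requirements can be met locally. At a node, take coordinates $(w,u)$ with
$D_i=\{u=0\}$ and $C_e=\{w=0\}$. Writing $\lambda_e=\sum\lambda_r(u)\,dw_r$, a
solution is $k_i(w)+\sum(\lambda_r(u)-\lambda_r(0))w_r$. Two local solutions
differ by a section of the coherent sheaf
$\cI_{\mathbf D}\cap\cI_{\mathbf C}^2$, so Theorem B gives a global solution.
\end{proof}

\subsection{Smoothing the nodes}

Let $\zeta$ be the canonical section of $L=\cO(\mathbf D)$. In local
trivializations we treat sections of $L$ as functions. Let $\cA_i$ be the union
of the balls $D_l$, $l\neq i$, and of the discs not attached to $D_i$. By
Theorem A, there is a global section $u_i$ of $L\otimes\cI_{\cA_i}^3$ which
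vanishes at no node on $D_i$. After rescaling the $u_i$, we may assume that
$\sum|u_i|$ converges uniformly on compact sets. For
$\epsilon=(\epsilon_i)\in\prod_i[0,1]$ put
\[
h_\epsilon=k\zeta+\sum_i\epsilon_iu_i,\qquad
\Sigma_\epsilon=\{h_\epsilon=0,\ dh_\epsilon\in\cP\}\subset\cT .
\]
Each $\Sigma_\epsilon$ is a positive slice. The parameter space is compact in
the product topology, and $h_\epsilon$ depends continuously on $\epsilon$. Near
$D_i$ we have
\begin{equation}\label{nearD}
h_\epsilon=\zeta\,(k+\zeta^2v_\epsilon)+\epsilon_iu_i ,
\end{equation}
where $v_\epsilon=\sum_{l\neq i}\epsilon_lu_l/\zeta^3$ is holomorphic,
continuous in $\epsilon$, and hence locally bounded uniformly in $\epsilon$.

\begin{lemma}\label{cores}
In a fixed thin tubular neighbourhood of $K_i$, the set $\Sigma_\epsilon$ is a
graph over $K_i$ for all sufficiently small $\epsilon_i$. As $\epsilon_i\to0$
this graph converges to $K_i$ in $C^1$, uniformly in the other parameters.
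\end{lemma}

\begin{proof}
Since $k$ has no zero near $K_i$, the implicit function theorem applied to
(\ref{nearD}) gives these statements for the zero set of $h_\epsilon$. The
conormals of the graph lie in $\cP$ because $\cP$ is open.
\end{proof}

\begin{lemma}\label{necks}
For each edge $e$ with ends $i,j$ there is $r_e>0$ with the following property.
If $0<\epsilon_i,\epsilon_j<r_e$, then the graphs over $K_i$ and $K_j$ are
joined by a path in $\Sigma_\epsilon$ whose image under $\varpi\circ g$ is of
type $e$.
\end{lemma}

\begin{proof}
Fix a parameter $\epsilon^0$ with $\epsilon^0_i=\epsilon^0_j=0$. By compactness
of the set of such parameters, it suffices to find the path for all $\epsilon$
near $\epsilon^0$ with $\epsilon_i,\epsilon_j>0$.

Along $D_i\cup C_e\cup D_j$, the sections $h_{\epsilon^0}$ and $k\zeta$ have the
same $1$-jet. Hence $\Sigma_{\epsilon^0}$ contains the connected sets
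\[
D_i^*=D_i\setminus\{k=0\},\qquad C_e^*=C_e\setminus\{0,1\},\qquad
D_j^*=D_j\setminus\{k=0\}.
\]
By the implicit function theorem, any fixed path in one of these sets is
uniformly approximated by paths in $\Sigma_\epsilon$ as $\epsilon\to\epsilon^0$.
The end points of the approximating paths can be any points of $\Sigma_\epsilon$
converging to the original ones. It remains to cross the two nodes.

Near $p=p_{e,i}$ put $\psi_\epsilon=-(k+\zeta^2v_\epsilon)/u_i$. By
(\ref{nearD}), the equation $h_\epsilon=0$ becomes
\[
\zeta\,\psi_\epsilon=\epsilon_i .
\]
The differential $d\psi_\epsilon(p)=-\lambda_e/u_i(p)$ is independent of
$\epsilon$. Choose functions $w=(w_1,\dots,w_{2n-2})$ vanishing on $C_e$ such
that $(\zeta,k,w)$ are coordinates centred at $p$. Then
$(\zeta,\psi_\epsilon,w)$ are coordinates on a neighbourhood of $p$ of uniform
size, and they depend continuously on $\epsilon$.

Both $d\zeta(p)$ and $d\psi_\epsilon(p)$ lie in $\cP$. Let $\mu$ and $\mu'$ be
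their values on a non-zero vertical vector at $g(p)$. By Lemma \ref{convex} (1),
the segment joining $d\zeta/\mu$ and $d\psi_\epsilon/\mu'$ lies in $\cP$ at $p$.
Since $\cP$ is open, there is $r>0$, independent of $\epsilon$, such that this
remains true at all points with $|\zeta|,|\psi_\epsilon|\le r$ and $w=0$. We
take $r$ so small that these points are mapped into $O_i$.

Choose $\kappa\in\C$ with $|\kappa|=1$ and $\mu/(\kappa^2\mu')>0$. For
$0<\epsilon_i<r^2$, consider the path
\[
(\zeta,\psi_\epsilon,w)=\Bigl(\kappa t,\ \frac{\epsilon_i}{\kappa t},\ 0\Bigr),
\qquad \frac{\epsilon_i}{r}\le t\le r .
\]
It lies in the zero set of $h_\epsilon$, whose conormal along it is spanned by
\[
\psi_\epsilon\,d\zeta+\zeta\,d\psi_\epsilon
=\kappa t\mu'\Bigl(\frac{\epsilon_i}{t^2}\,\frac{\mu}{\kappa^2\mu'}\cdot
\frac{d\zeta}{\mu}+\frac{d\psi_\epsilon}{\mu'}\Bigr).
\]
This is a non-zero multiple of a point of the segment. So the path lies in
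$\Sigma_\epsilon$. As $\epsilon\to\epsilon^0$, its end points converge to the
points $(0,r/\kappa,0)$ and $(\kappa r,0,0)$ in the coordinates
$(\zeta,\psi_{\epsilon^0},w)$. The first lies in $D_i^*$. The second lies in
$C_e^*$, because $\psi_{\epsilon^0}$ and $w$ vanish on $C_e$.

We do the same at $p_{e,j}$. Now fix a path in $D_i^*$ from $K_i$ to the first
neck, a path in $C_e^*$ between the two necks which follows $[0,1]$ except near
its ends, and a path in $D_j^*$ from the second neck to $K_j$. Their
approximations in $\Sigma_\epsilon$, together with the two neck paths, form the
required path.
\end{proof}

\begin{proof}[Proof of Proposition \ref{join}]
By Lemma \ref{cores}, for small $\epsilon_i$ the product of the graph over $K_i$
with $[-\delta_i,\delta_i]$ lies in $\Sigma_\epsilon^\sharp$. On this product,
$g^\sharp$ is $C^1$-close to $g_i^\sharp$. So it is an embedding into $O_i$
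whose image contains $\Delta_i$ in its interior. Its inverse gives
$\varsigma_i$. The graph of vertices and edges is locally finite, so this
requirement and Lemma \ref{necks} impose only finitely many positive upper
bounds on each $\epsilon_i$. Choose all $\epsilon_i>0$ within these bounds and
put $\Sigma=\Sigma_\epsilon$. For (2), extend the path of Lemma \ref{necks} in
$\Sigma\times\{0\}$ by paths in the two products.
\end{proof}

\section{The proof of the main result}

\begin{theorem}\label{main}
Let $(M,Q)$ be a connected quaternionic manifold of dimension $4n$,
anti-self-dual if $n=1$, with a free $\Un$-action preserving $Q$. Then there is
a closed invariant set $E\subset M$ with the following properties.

{\rm(1)} The set $E$ is contained in a locally finite union of compact smooth
real hypersurfaces with corners.

{\rm(2)} The set $U=M\setminus E$ is connected, and $\pi_1(U)\to\pi_1(M)$ is
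surjective.

{\rm(3)} The set $U$ has a hypercomplex twist $M'$. Thus $M'$ is a connected
hypercomplex manifold of dimension $4n$ with a rotating vector field $Z$. It
carries the closed two-forms of Remark \ref{forms}.

{\rm(4)} The set $U$ embeds as an invariant open subset in a connected manifold
$\tilde M$ with a free $\Un$-action, and the inclusion $U\to M$ extends to a
surjective equivariant local diffeomorphism $\tilde M\to M$. With the induced
quaternionic structure, $\tilde M$ has a hypercomplex twist containing $M'$ as
an open subset.
\end{theorem}

\begin{proof}
Choose cells such that the sets $O$ form a locally finite family of relatively
compact sets and the interiors of the cores cover $B$. Take a smooth
triangulation of $B$ in which every closed simplex lies in the interior of a
core. Let $\Delta_i$ be the simplices of top dimension, and assign such a cell
to each of them. Every cell is used only finitely often, so the family $(O_i)$
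is locally finite. The dual graph of the triangulation is connected and locally
finite. For an edge $e$ with ends $i,j$, let $G_e$ be the component of
$O_i\cap O_j$ containing the common face of $\Delta_i$ and $\Delta_j$. Apply
Proposition \ref{join}.

For each edge we obtain a path $b_e$ of type $e$, from the interior of
$\Delta_i$ to the interior of $\Delta_j$, with a lift to $\Sigma^\sharp$ that
starts on $\varsigma_i(\Delta_i)$ and ends on $\varsigma_j(\Delta_j)$. These
paths form a locally finite family. Small perturbations of them also lift, since
$g^\sharp$ is a local diffeomorphism. As $\dim B=4n-1\ge3$, we may therefore
assume that the $b_e$ are disjoint smooth embedded arcs which are transverse to
all simplices. The lift of $b_e$ extends to a section $\varsigma_e$ of
$g^\sharp$ over a neighbourhood of $b_e$. It agrees with $\varsigma_i$ near the
initial point and with $\varsigma_j$ near the final point.

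In these neighbourhoods choose a locally finite family of disjoint thin closed
tubes
\[
N_e\cong[0,1]\times\{x\in\R^{4n-2}\mid |x|\le1\}
\]
along the arcs, and let $N$ be their union. We take them so thin that each end
disc lies in the interior of its simplex and of the set where the two sections
agree. Since the arcs have codimension at least two, we can also arrange that
every set $\mathrm{int}\,\Delta_i\setminus N$ is non-empty and connected. Let
$N_e^\circ\subset N_e$ be the part where $|x|<1$, including the open end discs,
and put
\[
B_0=\bigcup_i(\mathrm{int}\,\Delta_i\setminus N)\ \cup\ \bigcup_eN_e^\circ .
\]
This set is open and connected. Its complement lies in the union of the faces of
codimension one and the lateral boundaries of the tubes. The section of
$g^\sharp$ which equals $\varsigma_i$ on $\mathrm{int}\,\Delta_i\setminus N$ and
$\varsigma_e$ on $N_e^\circ$ is smooth on $B_0$. Let $U$ be the preimage of
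$B_0$ in $M$. Then $U$ is connected and (1) holds. Lemma \ref{sharp} and
Proposition \ref{criterion} give (3).

Every loop in $B$ is homotopic to a loop in the dual graph. The dual edge $e$ is
itself a path of type $e$. Two paths of type $e$ with the same end points are
homotopic, because $O_i$ and $O_j$ are simply connected and $G_e$ is connected.
So we can replace each dual edge by $b_e$ and join consecutive arcs through
$\mathrm{int}\,\Delta_i\setminus N$. Hence $\pi_1(B_0)\to\pi_1(B)$ is
surjective. The fibres of $M\to B$ are connected, so (2) follows by lifting
homotopies.

Finally, all the sets $\varsigma_i(\Delta_i)$ lie in one component $\tilde B$ of
$\Sigma^\sharp$, and $\tilde B\to B$ is surjective. By Lemma \ref{sharp} and
Proposition \ref{criterion}, $\tilde M=\tilde B\times\Un$ satisfies (4).
\end{proof}

\begin{corollary}\label{nonfree}
Let $(M,Q)$ be as above, with any non-trivial circle action preserving $Q$,
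which we make effective by dividing by its kernel. Then there is a closed
invariant set $E$ of Hausdorff dimension at most $4n-1$ such that the action on
$M\setminus E$ is free and statements {\rm(2)} and {\rm(3)} of Theorem
\ref{main} hold.
\end{corollary}

\begin{proof}
The points with non-trivial stabilizer form a locally finite union of closed
submanifolds. These have codimension at least two, since the action preserves
the orientation defined by $Q$. Their complement is connected, and its
fundamental group maps onto $\pi_1(M)$. Apply Theorem \ref{main} to this
complement.
\end{proof}

\paragraph{Comparison with the reduction of the Swann bundle.}
Let $\nabla$ be an invariant quaternionic connection, and let
$\frac12\sum\Omega_\alpha I_\alpha$ be the $Q$-component of its curvature. The
hypothesis on the Ricci tensor is used in \cite[Section 5]{CH} only to obtain
the identity
\begin{equation}\label{CR}
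\Omega_1(X,I_1\,\cdot)=\Omega_2(X,I_2\,\cdot)=\Omega_3(X,I_3\,\cdot)=:-\eta .
\end{equation}
Then $\eta(X)=Ric^\nabla(X,X)/(n+2)$, and the transversality condition of
\cite{CH} is
\begin{equation}\label{trans}
\eta(X)+|\sigma|^2\neq0\quad\mbox{everywhere.}
\end{equation}
In this situation the positive complex structure is explicit.

\begin{proposition}\label{compare}
Assume {\rm(\ref{CR})} and {\rm(\ref{trans})}. Then the zero set of $\sigma$ is
empty or a submanifold of codimension three. On its complement write
$\sigma=fI_1$, where $|I_1|=1$ and $f$ has the sign of $\eta(X)+|\sigma|^2$.
Then $I_1$ is positive, and its function $a$ satisfies
\begin{equation}\label{eqf}
df(X)=df(I_2X)=df(I_3X)=0,\qquad af=f^2+df(I_1X).
\end{equation}
\end{proposition}

\begin{proof}
Invariance of $\nabla$ means $\nabla_v(\nabla X)=R_{v,X}$. With (\ref{CR}) this
gives
\begin{equation}\label{twistor}
\nabla\sigma=-\sum_\alpha(\eta\circ I_\alpha)\otimes I_\alpha .
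\end{equation}
At a zero of $\sigma$ we have $\eta\neq0$, so $\nabla\sigma$ has rank three.
Elsewhere, (\ref{twistor}) says that $\eta=df\circ I_1$ and
$f\omega_\alpha=-df\circ I_\alpha$ for $\alpha=2,3$. By (\ref{change}), the
connection $\nabla+S^\xi$ with $\xi=-df/(2f)$ preserves $I_1$, and its section
$\sigma$ equals $fI_1+f^{-1}\sum df(I_\alpha X)I_\alpha$. Both $f$ and $I_1$ are
invariant, so by (\ref{Lie}) this section is a multiple $aI_1$. This proves
(\ref{eqf}), and $a=(\eta(X)+|\sigma|^2)/f>0$.
\end{proof}

\section{Examples}

Let $V>0$ be a harmonic function on a convex open subset of $\R^3$, and let $N$
be the corresponding Gibbons--Hawking space \cite{GH}. It is a hyper-K\"ahler
four-manifold with a free triholomorphic circle action. The quotient map
$y:N\to\R^3$ is the moment map, and $|X|^2=1/V$. We identify the fibres of $Q$
with $\R^3$ by the parallel admissible frame. Then $dy(JX)=J/V$ for $J\in Q$.
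Let $\Un$ act on the first factor of $N\times\HH^{n-1}$.

Let $I$ be a positive complex structure on an invariant open subset of
$N\times\HH^{n-1}$. Its restriction to $N\times\{q\}$, for fixed $q$, is a unit
vector field $\chi$ on an open subset of $\R^3$. We regard $\chi^\perp$ as a
complex line by means of the vector product with $\chi$. The next lemma says
that $\chi$ is a shear-free congruence of lines, as in \cite{CP}.

\begin{lemma}\label{lines}
There is a complex function $\rho$ with $\mathrm{Re}\,\rho=Va>0$ such that the
following hold.

{\rm(1)} We have $\partial_\chi\chi=0$ and $\partial_v\chi=\rho v$ for
$v\perp\chi$.

{\rm(2)} We have $\rho(y+s\chi(y))=(s+1/\rho(y))^{-1}$ as long as the segment
from $y$ to $y+s\chi(y)$ stays in the domain.

{\rm(3)} If $\rho$ is real on a connected open set, then on that set
$\chi=(y-p)/|y-p|$ and $\rho=1/|y-p|$ for some $p\in\R^3$.
\end{lemma}

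\begin{proof}
The Levi-Civita connection $\nabla^0$ has $\sigma=0$. Let $\nabla^0+S^\xi$ be
the connection preserving $I=I_1$. By (\ref{change}),
$\xi(I_2X)=\xi(I_3X)=0$, $a=-2\xi(I_1X)$ and
$\nabla^0_vI=2\xi(I_3v)I_2-2\xi(I_2v)I_3$. With $b=2\xi(X)$ we obtain
\[
\nabla^0_{I_1X}I=0,\qquad\nabla^0_{I_2X}I=aI_2+bI_3,\qquad
\nabla^0_{I_3X}I=aI_3-bI_2 .
\]
This is (1), with $\rho=V(a+\mathrm{i}b)$. It follows that
$\chi(y+s\chi(y))=\chi(y)$. Differentiating in a direction $v\perp\chi$ gives
(2). If $\rho$ is real, then $\partial_v\chi=\rho(v-\langle v,\chi\rangle\chi)$
for all $v$. The symmetry of second derivatives gives $d\rho(v)w=d\rho(w)v$ for
$v,w\perp\chi$, so $d\rho$ vanishes on $\chi^\perp$. Since
$d\rho(\chi)=-\rho^2$, the map $y-\chi/\rho$ is constant.
\end{proof}

\noindent{\it The flat torus}: We write $\mathfrak H^d$ for the $d$-dimensional
Hausdorff measure. For compact $M$, Theorem \ref{main} yields a set $E$ with
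$\mathfrak H^{4n-1}(E)<\infty$. This cannot be improved to measure zero. The
argument is in the spirit of the Bernstein theorem of Baird and Wood \cite{BW}.

\begin{theorem}\label{optimal}
Let $M=\HH^n/2\pi\mathbb Z^{4n}$, and let $\Un$ act by translations in the real
direction of the first factor. If $E\subset M$ is closed and invariant and
$M\setminus E$ has a hypercomplex twist, then $\mathfrak H^{4n-1}(E)>0$.
\end{theorem}

\begin{proof}
Suppose that $\mathfrak H^{4n-1}(E)=0$. By Proposition \ref{criterion},
$M\setminus E$ has a positive complex structure. Lift it to $N\times\HH^{n-1}$,
where $N=\Un\times\R^3$ and $V=1$. By the slicing inequality
\cite[2.10.25]{F}, almost every three-space $\{t\}\times\R^3\times\{q\}$ meets
the preimage of $E$ in a closed set $E_0$ with $\mathfrak H^2(E_0)=0$. Fix one
of them. We obtain periodic $\chi$ and $\rho$ on $\R^3\setminus E_0$. This set
is dense, and it is connected because $\mathfrak H^2(E_0)=0$.

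If $\rho$ is everywhere real, then $\rho=1/|y-p|$ by Lemma \ref{lines} (3),
which is not periodic. Otherwise, choose a small disc $\Gamma$ transverse to
$\chi$ on which $\rho$ is nowhere real, and consider
\[
\Psi:\Gamma\times\R\to\R^3,\qquad\Psi(y,s)=y+s\chi(y).
\]
Modulo $\chi$, the differential of $\Psi$ along $\Gamma$ is multiplication by
$1+s\rho(y)\neq0$. So $\Psi$ is a local diffeomorphism, and $\Psi^{-1}(E_0)$ is
$\mathfrak H^2$-null. Its projection to $\Gamma$ is then null as well. Hence
some complete line $y+\R\chi(y)$ avoids $E_0$. On this line
$\mathrm{Re}\,\rho=\mathrm{Re}\,(s+1/\rho(y))^{-1}$, which is negative for
$s\ll0$. This contradicts $\mathrm{Re}\,\rho>0$.
\end{proof}

\noindent{\it A Gibbons--Hawking space}: We finally show that Theorem
\ref{main} cannot be deduced from the construction in \cite{CH}, even locally.

\begin{example}\label{GH}
Let $M=N\times\HH^{n-1}$, where $V=y_1$ on the half-space $\{y_1>0\}$. We claim
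that no non-empty invariant open subset of $M$ carries an invariant quaternionic
connection satisfying (\ref{CR}) and (\ref{trans}).

Suppose that such a connection exists. Proposition \ref{compare} gives a
positive complex structure and a nowhere zero function $f$ on a smaller open
set. Restrict them to some $N\times\{q\}$. Then (\ref{eqf}) becomes
\[
df|_{\chi^\perp}=0,\qquad f\,\mathrm{Re}\,\rho=Vf^2+df(\chi).
\]
If $f$ is constant on an open set, then $\mathrm{Re}\,\rho=fy_1$ there. Along a
line of the congruence, the right-hand side is a non-zero affine function of
$s$. By Lemma \ref{lines} (2), the left-hand side is a rational function of $s$
tending to zero at infinity. This is impossible. So $df\neq0$ on some open set.
There $\chi^\perp$ is integrable, which means that $\rho$ is real. By Lemma
\ref{lines} (3), both $\rho$ and $f$ are locally functions of $|y-p|$. The
second equation then shows that $V=y_1$ is locally a function of $|y-p|$, which
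is absurd. This proves the claim.

In this example one can nevertheless take $E=\emptyset$. Regarded as a section
of $Q$, the moment map $y$ satisfies an equation of the form (\ref{twistor}) for
$\nabla^0$, with $\eta$ the metric dual of $X$. The calculation in the proof of
Proposition \ref{compare} shows that $y/|y|$ is parallel for $\nabla^0+S^\xi$,
where $\xi=-\frac12d\log|y|$. By (\ref{change}) it is positive, with
$a=1/(V|y|)$.
\end{example}

\end{document}
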